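\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear stability of Keller-Segel bands]{Nonlinear stability of travelling bands in the Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the travelling bands of the Keller-Segel model with logarithmic chemosensitivity, a non-diffusing nutrient, and constant or sublinear consumption $u^m$, $0\le m<1$, are nonlinearly asymptotically stable when the chemotactic parameter satisfies $1-m<\beta<\beta_*(1-m)$. Here $\beta_*>1$ is a universal constant. The region behind the band does not stay in the linear regime: for every $\beta>1-m$, arbitrarily small perturbations make the relative rate of consumption blow up in finite time. We therefore construct global weak solutions in which the nutrient may be exhausted. In the stated range, every such solution that starts near a band stays near the family of bands, and converges to the one whose speed and position are fixed by two conservation laws.
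\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Keller-Segel model}

To explain the bands of bacteria that Adler saw moving along a capillary tube \cite{Adler}, Keller and Segel \cite{KS} introduced a model whose nondimensional form is
\begin{equation}\label{KS}
u_t=\e u_{xx}-wu^m,\qquad w_t=w_{xx}-\beta\Big(\frac{wu_x}{u}\Big)_x,\qquad x\in\R .
\end{equation}
Here $w$ is the density of bacteria and $u$ is the concentration of a nutrient that attracts them. For $0\le m<1$ and $\beta>1-m$ there are travelling waves of every positive speed in which $u$ is a front and $w$ is a pulse \cite{KS,NI,Wang}. We call these waves \emph{bands}. Keller and Segel found them explicitly for $\e=m=0$.

For linear consumption, $m=1$, the waves are pairs of fronts, and a Hopf-Cole transformation turns \eqref{KS} into a system of conservation laws. This has led to a substantial nonlinear stability theory, see for instance \cite{LW,JLW,LLW,CKKV}. The transformation does not remove the singularity when $m<1$. For such $m$, nonlinear stability is known for stationary boundary layers on a half line \cite{CLW}, but the theory for the bands has remained linear.

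Rosen and Baloga \cite{RB} excluded positive real eigenvalues, while Nagai and Ikeda \cite{NI} found essential spectrum in the right half plane. Davis, van Heijster and Marangell \cite{DHM1} showed that, for $\e=0$, an exponential weight moves this spectrum into the left half plane exactly when $\beta<\beta_{\rm crit}(1-m)$, where $\beta_{\rm crit}\approx1.6195$. The point spectrum was examined numerically in \cite{Harley}, and spectral stability in weighted spaces was studied further in \cite{DHM2,LLWZ}. Both \cite{DHM1} and \cite{DHM2} leave open whether any of these bands is nonlinearly stable. As far as we know, this has not been proved for any $m<1$.

The difficulty lies in the \emph{wake}, the region far behind the pulse. The nonlinearity is governed by the size of a perturbation relative to $u$, and $u$ is exponentially small there. The stabilising weights allow this relative size to grow. One would usually supplement the weighted estimate with smallness in a second norm that controls the nonlinearity, as in \cite{PW}. We show that this cannot be done here, because the relative rate of consumption can become unbounded in finite time.

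In this manuscript we take $\e=0$ and prove nonlinear asymptotic stability for all $0\le m<1$ and all $\beta$ in an interval above the existence threshold $1-m$. No smallness is propagated in the wake. Instead, a minimum principle shows that little nutrient survives there. Since bacteria in the wake must consume nutrient, the wake can hold few of them. For $\beta$ in our interval they are too few to disturb the gradient that drives the band.

In \S\ref{S:setup} we define weak solutions and state the main results. In \S\ref{S:exist} we prove global existence and blow-up in the wake. In \S\ref{S:lin} we prove a decay estimate for the linearised problem, and in \S\ref{S:nonlin} we prove nonlinear stability. We end with a discussion of what remains open.

\section{Set-up, definitions, and main results}\label{S:setup}

Let $\e=0$ and $0\le m<1$. Where $u>0$, the substitution
\begin{equation}\label{reduce}
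(u,w,\beta)\mapsto\Big(u^{1-m},\,(1-m)w,\,\frac{\beta}{1-m}\Big)
\end{equation}
turns \eqref{KS} into the same system with $m=0$. We therefore work with
\begin{equation}\label{KS0}
u_t=-w,\qquad w_t=w_{xx}-\beta\Big(\frac{wu_x}{u}\Big)_x,\qquad \beta=1+\frac1\gamma,\quad\gamma>0 .
\end{equation}
All definitions and results carry over to $0<m<1$ through \eqref{reduce}.

\subsection{Travelling wave solutions}
With $z=x-t$, the band of speed one is
\[
U=(1+e^{-z})^{-\gamma},\qquad W=U'=PU,\qquad P=\gamma s,\qquad s=\frac1{1+e^z}=1-U^{1/\gamma}.
\]
We will often use
\[
P'=-(1-s)P,\qquad W'=(\beta P-1)W,\qquad W=\gamma e^{-z}U^\beta,
\]
and that $\gamma/2\le P\le\gamma$ for $z\le0$. The system is invariant under translations and under $(u,w)\mapsto(u,c^2w)(cx,c^2t)$. This gives the family of bands
\[
U_{c,x_0}=U\big(c(x-x_0-ct)\big),\qquad W_{c,x_0}=c^2W\big(c(x-x_0-ct)\big).
\]
The speed $c$ equals the mass $\int W_{c,x_0}\,dx$.

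\subsection{Weak solutions}
We call smooth initial data $(u_0,w_0)$ \emph{admissible} if $u_0>0$, $w_0\ge0$, $w_0\not\equiv0$, the functions $u_0,u_0',w_0$ are bounded, $u_0$ and $w_0$ are integrable at $-\infty$, and $u_0-1$, $u_0'$, $w_0$ are $O(e^{-\alpha x})$ as $x\to\infty$ for some $\alpha\in(0,1]$. We write $c=\int w_0\,dx$.

\begin{definition}\label{D:weak}
A pair of nonnegative functions $(u,w)$ on $\R\times[0,T)$, $T\le\infty$, is a \emph{weak solution} with admissible data $(u_0,w_0)$ if
\begin{enumerate}
\item $u$ is continuous, nonincreasing in $t$, and Lipschitz in $x$ uniformly in $t$;
\item $(u,w)=(u_0,w_0)$ at $t=0$, and $(u,w)$ is a smooth solution of \eqref{KS0} on $\Omega=\{u>0\}$;
\item $w=0$ outside $\Omega$, and $\int w(x,t)\,dx=c$ for almost every $t$.
\end{enumerate}
\end{definition}

The chemotactic flux has no meaning where $u=0$, and the definition asks nothing of it there, except that bacteria are neither created nor lost. For $m=0$ the condition $w=0$ on $\{u=0\}$ is dictated by $u_t=-w$ and $u\ge0$. A smooth solution with $u>0$, $w\geq0$, bounded $u_x$ and conserved mass is a weak solution.

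\subsection{Main results}

\begin{thm}\label{T:exist}
For every $\beta>1$ and all admissible data, \eqref{KS0} has a weak solution with $T=\infty$.
\end{thm}

The next theorem is the main result. It applies to every weak solution, so it does not depend on uniqueness.

\begin{thm}\label{T:main}
There is $\beta_*>1$ such that the following holds for $1<\beta<\beta_*$. Given $a,\eta>0$ there is $\delta>0$ with this property. Let $(u_0,w_0)$ be admissible, with $w_0\ge au_0$ for $x\le0$ and
\begin{multline}\label{small}
\|u_0-U\|_{L^1}+\|w_0-W\|_{L^1}\\
+\sup_x\,(1+e^{x/2})\big(|u_0-U|+|u_0'-U'|+|w_0-W|\big)\le\delta .
\end{multline}
Define $c$ and $x_0$ by
\begin{equation}\label{select}
c=\int w_0\,dx,\qquad \int\big(u_0-U_{c,x_0}(\cdot,0)\big)\,dx=0 .
\end{equation}
Then every weak solution with these data satisfies, for all $0\le t<T$,
\[
\mathcal E(t):=\|u-U_{c,x_0}\|_{L^1}+\|u-U_{c,x_0}\|_{L^\infty}+\|w-W_{c,x_0}\|_{L^1}\le\eta ,
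\]
and $u>0$ for $x\ge ct-1/\eta$. If $T=\infty$, then $\mathcal E(t)\to0$ as $t\to\infty$. Moreover, on each half line $x\ge ct-R$, the function $u$ is eventually positive and $w-W_{c,x_0}\to0$ uniformly.
\end{thm}

For \eqref{KS} with $\e=0$, the parameter range is $1-m<\beta<\beta_*(1-m)$ and the selected speed is $(1-m)\int w_0\,dx$. By scaling, the theorem applies near every band. There is no zero-mass condition on the perturbation, and no weight behind the band. The hypotheses cover all sufficiently small smooth perturbations supported in a given bounded interval. They also cover the data of the next theorem when $\delta$ is small.

\begin{thm}\label{T:blow}
Let $\beta>1$ and $\delta>0$, and let $(u,w)$ be a global weak solution with data $(U,(1+\delta)W)$. Then $w/u$ is unbounded on $\Omega\cap\{t\le t_1\}$ for every $t_1>(\beta-1)\log(1+1/\delta)$.
\end{thm}

For the band itself $W/U\le\gamma$. So, for $\beta<\beta_*$ and small $\delta$, one and the same solution has a wake that leaves the perturbative regime in finite time, and converges to a band of speed $1+\delta$. This gives a nonlinear meaning to what is called transient instability in \cite{DHM1}.

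\section{Global existence and blow-up in the wake}\label{S:exist}
\subsection{Set-up}
On $\Omega$ we write
\[
p=\frac{u_x}{u},\qquad \rho=\frac wu,\qquad h=\frac{w}{u^\beta}.
\]
Then $w_t=(u^\beta h_x)_x$, and hence
\begin{equation}\label{heq}
h_t-u^{-\beta}(u^\beta h_x)_x=\beta\rho h\ge0,\qquad (u^{-1/\gamma})_t=h/\gamma .
\end{equation}
We also set
\[
M=c-\int_x^\infty w\,dx',\qquad N=\int_{-\infty}^xu\,dx',\qquad \Omega^+=\{(x,t):u(\cdot,t)>0\text{ on }[x,\infty)\}.
\]
If $(x,t)$ lies in $\Omega$ or in $\Omega^+$, then so does $(x,t')$ for $t'\le t$.

We use the following standard consequence of the local $W^{2,1}_r$ estimates \cite[Chapter IV]{LSU}. If $y_t=y_{xx}+by_x+f$ on $(x-r,x+r)\times(\max\{0,t-r^2\},t]$ and $|b|\le C/r$, then
\begin{equation}\label{grad}
|y_x(x,t)|\le C'\big(r^{-1}\sup|y|+r\sup|f|+\sup|y_x(\cdot,0)|\big).
\end{equation}
The suprema are over that cylinder, $C'$ depends only on $C$, and the last term is needed only if $t<r^2$.

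\begin{lem}\label{L:basic}
A weak solution has the following properties.
\begin{enumerate}
\item For all $t$ we have $\int_{-\infty}^xw\,dx'\le M\le c$, $\int(u_0-u)\,dx=ct$, and $N=N(\cdot,0)-\int_0^tM\,dt'$.
\item The set $\Omega^+$ is relatively open, and on it $M_t=M_{xx}-\beta pM_x$.
\item The functions $c-M$, $w$ and $1-u$ are $O(e^{-\alpha x})$ as $x\to\infty$, locally uniformly in $t$.
\end{enumerate}
\end{lem}
\begin{proof}
For fixed $x$, the function $u$ is smooth in $t$ until it reaches zero, and then it stays zero. So $u=u_0-\int_0^tw\,dt'$. By Fatou's lemma $\int w\,dx\le c$ for all $t$, with equality for almost all $t$. This gives (1).

Fix $t_1<T$. The function $u_0-u(\cdot,t_1)$ is integrable and Lipschitz, so $u\ge1/2$ on some $[R,\infty)\times[0,t_1]$. Thus $\Omega^+$ is open and $p$ is bounded for large $x$. Testing the equation for $w$ with cutoffs on $[n,2n]$ produces errors $O(c/n)$. So there is no flux from $+\infty$, and (2) follows. The maximum principle for bounded solutions gives the decay of $c-M$. Then \eqref{grad} gives that of $w$, and integration in time gives that of $1-u$.
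\end{proof}

\subsection{Proof of Theorem \ref{T:exist}}
We speed up the bacteria where the nutrient is scarce. Let $\sigma(u)=(u^2+n^{-2})^{\beta/2}$ and $M_0=\int_{-\infty}^xw_0\,dx'$. On $[-n,n]$ consider
\begin{equation}\label{approx}
u_t=-M_x,\qquad M_t=\sigma(u)\,(u^{-\beta}M_x)_x,\qquad M(\pm n,t)=M_0(\pm n),
\end{equation}
with data $(u_0,M_0)$. Substitute $u=u_0-\int_0^tM_x\,dt'$ and freeze the leading coefficient at $t=0$. A contraction argument in $W^{2,1}_r$, $r>3$, then gives a solution for a short time. It can be continued as long as $u$ is bounded below, Lipschitz in $x$ and H\"older in $t$. The function $w=M_x$ solves a linear parabolic equation with no-flux boundary conditions, so $w\ge0$ and $0\le M\le c$.

By \eqref{approx}, $(u^{-\beta}u_x)_t=-M_t/\sigma(u)$. Integrating by parts in time gives
\begin{equation}\label{ux}
u^{-\beta}u_x=u_0^{-\beta}u_0'-\frac{M}{\sigma(u)}+\frac{M_0}{\sigma(u_0)}+\int_0^tM\Big(\frac1{\sigma(u)}\Big)_t\,dt' .
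\end{equation}
As $1/\sigma(u)$ increases in time, the last three terms have a sum of modulus at most $c/\sigma(u)$. Therefore
\[
|u_x|\le\sup|u_0'|+c,\qquad |(u^{1-\beta})_x|\le C_n .
\]
The first bound and $\|u(t)-u(t')\|_{L^1}\le c|t-t'|$ make $u$ H\"older in $t$, uniformly in $n$. Up to the time $T_n=(2c)^{-1}\int_{-n}^nu_0\,dx$ at least half of the nutrient remains. So $\max u$ is bounded below, and the second bound gives a positive lower bound for $\min u$. The solution therefore exists on $[0,T_n]$, and $T_n\to\infty$.

Along a subsequence, $u$ converges locally uniformly to a limit that satisfies Definition \ref{D:weak}(1). On rectangles $[x_1,x_2]\times[0,t]$ where the limit is positive, \eqref{approx} is uniformly parabolic with H\"older leading coefficient and bounded drift. So $M_x$ is locally bounded in a H\"older norm. By \eqref{ux}, $u_x$ is as regular as $M_x$, and repeated Schauder estimates bound all derivatives. The limit thus satisfies Definition \ref{D:weak}(2). We put $w=0$ outside $\Omega$.

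It remains to show that no mass escapes. On the left,
\[
\int_0^t\big(M(x,t')-M(-n,t')\big)\,dt'\le\int_{-\infty}^xu_0\,dx' .
\]
On the right, take $R$ and then $\Lambda$ large, independently of $n$. As long as $u\ge1/2$ in the region $x\ge R+\Lambda t$, the coefficients are bounded there, and comparison gives
\[
0\le M(n,t)-M(x,t)\le ce^{-\alpha(x-R-\Lambda t)} .
\]
Hence $\int_x^n(u_0-u)\,dx'\le c/(\alpha\Lambda)$ in that region. With the Lipschitz bound this gives $u\ge5/8$ there, so the estimate persists while $R+\Lambda t\le n-1$.

These two tail bounds allow us to pass to the limit in
\[
\int_{-n}^n(u_0-u)\,dx=t\,\big(M_0(n)-M_0(-n)\big).
\]
We obtain $\int_0^t\int w\,dx\,dt'=ct$ for all $t$, which is Definition \ref{D:weak}(3). \qed

\subsection{Proof of Theorem \ref{T:blow}}
Suppose that $\rho$ is bounded for $t\le t_1$. Then $u>0$ everywhere up to time $t_1$, and $u$, $w$, $M$ are $O(e^{\gamma x})$ on $\R$. Put $E=M+u_x-\beta\gamma u$ and $j=E-M+u=u_x-\gamma u$. Then
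\begin{equation}\label{linblow}
M_t=M_{xx}-\beta\gamma M_x-\beta\rho j,\qquad E_t=-\beta\rho j,\qquad u_t=-M_x ,
\end{equation}
and in particular $E=O(e^{\gamma x})$. We regard \eqref{linblow} as a linear system with the given bounded coefficient $\rho$. It has a second solution, with $\bar\jmath=0$:
\[
\bar M=(1+\delta)e^{\gamma(x-t)},\qquad\bar E=\delta e^{\gamma x},\qquad\bar u=\bar M-\bar E .
\]
At $t=0$ the differences in $M$, $M_x$, $E$ and $u$ are $O(e^{(\gamma+1)x})$ on $\R$.

Measure these differences in the supremum norm relative to $e^{(\gamma+1)x}+\theta e^{\gamma x}$, $\theta>0$, in which they are finite. In this norm the heat semigroup with constant drift is bounded on $[0,t_1]$, and its $x$-derivative is $O(t^{-1/2})$, uniformly in $\theta$. Duhamel's formula and Gronwall's inequality give a bound that is independent of $\theta$. Letting $\theta\to0$, we get $|u-\bar u|\le Ce^{(\gamma+1)x}$. But $\bar u(x,t_1)$ is a negative multiple of $e^{\gamma x}$. So $u(x,t_1)<0$ for $x$ near $-\infty$, a contradiction. \qed

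\section{The linearised problem}\label{S:lin}
\subsection{Set-up}
Let $c=1$ and $F(u)=\gamma(\beta u-u^\beta)$, so that $F(U)=U+U'$ and $F'(U)=\beta P$. On $\Omega^+$ we use the unknowns
\[
q=M-U(z),\qquad v=u-U(z),\qquad d=M+u_x-F(u).
\]
The combination $M+u_x$ plays the role of the effective velocity of one-dimensional viscous gas dynamics \cite{Kanel}. At fixed $x$ it satisfies $(M+u_x)_t=-\beta\rho u_x$. Since $uF'(u)-\beta F(u)=-\beta u$, it follows that
\begin{equation}\label{dlab}
(u^{-\beta}d)_t=(M-u)\,(u^{-\beta})_t\qquad\text{at fixed }x .
\end{equation}
Together with Lemma \ref{L:basic}(3), this shows that $d=O(e^{-\alpha x})$ as $x\to\infty$. In the coordinates $(z,t)$,
\begin{align}
q_t&=q_{zz}-(\beta p-1)q_z-\beta W(p-P),\label{qeq}\\
d_t&=d_z+\beta\rho\,(q-v-d),\label{deq}\\
v_z&=\beta Pv+d-q+G,\qquad G:=F(u)-F(U)-F'(U)v,\label{veq}
\end{align}
and
\begin{equation}\label{peq}
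p-P=\gamma\big(U^{1/\gamma}-u^{1/\gamma}\big)+\frac{v+d-q}{u},\qquad \rho-P=\frac{q_z-Pv}{u}.
\end{equation}
Equation \eqref{veq} is equivalent to $v=\cV(q-d-G)$, where
\[
\cV g(z)=U(z)^\beta\int_z^\infty U^{-\beta}g\,dz' .
\]
The linearisation is $f_t=\mL f$, where $f=(q,d)$ and
\[
\mL f=\begin{pmatrix}q''-(\beta P-1)q'+\beta P(q-d-sv)\\ d'+\beta P(q-d-v)\end{pmatrix},\qquad v=\cV(q-d).
\]
We consider it on the weighted space
\[
X=\{f:f/\phi\in C_0(\R;\mathbb C^2)\},\qquad\phi=U^{1/4}s^{1/3},\qquad\|f\|=\sup_z\frac{\max\{|q|,|d|/2\}}{\phi}.
\]
The quotient $\cV\phi/\phi$ is bounded, with limits $(3\gamma/4+1)^{-1}$ at $-\infty$ and $3$ at $+\infty$. So $\mL$ is a bounded perturbation of a diagonal operator with a parabolic and a transport entry, and it generates a strongly continuous semigroup on $X$.

For $f$ in the domain of $\mL$, applying $\partial_z-\beta P$ to both sides verifies that
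\begin{equation}\label{vid}
\cV\big((\mL f)_1-(\mL f)_2\big)=v'-q' .
\end{equation}
Hence the bounded functional $\langle f\rangle=\int\cV(q-d)\,dz$ satisfies $\langle\mL f\rangle=0$. The translation mode $f_0=(W,0)$ has $v=W$, $\mL f_0=0$ and $\langle f_0\rangle=1$.

\begin{prop}\label{P:lin}
For all sufficiently large $\gamma$ there are $C_\gamma,\eta_0>0$ such that
\[
\|e^{t\mL}f-\langle f\rangle f_0\|\le C_\gamma e^{-\eta_0t}\|f\|\qquad\text{for }t\ge0,\ f\in X .
\]
\end{prop}

This is the semigroup counterpart of the spectral results in \cite{DHM1,DHM2,Harley,LLWZ}. We prove it directly, so that nothing below rests on a numerical computation.

\subsection{Essential spectrum}
Let $0\le\chi\le1$ be smooth with compact support, let $\Lambda>0$, and set
\[
\cB f=\chi\cdot\big(\Lambda q+\beta P(q-sv),\ \beta P(q-v)\big),\qquad b=\beta P\,(1+3\cV\phi/\phi).
\]
Take $f$ in the domain with $\|f\|=1$, so that $|v|\le3\cV\phi$. After multiplying $f$ by a constant of modulus one, there is a point where $q=\phi$ or $d=2\phi$. At that point, the real part of the corresponding component of $(\mL-\cB)f/\phi$ is at most, respectively,
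\[
\frac{\phi''-(\beta P-1)\phi'}{\phi}+2\beta P+b-\Lambda\chi\qquad\text{or}\qquad\frac{2\phi'}{\phi}-2\beta P+(1-\chi)b .
\]
With $\chi=0$, the first expression tends to $-\frac3{16}\gamma^2+O(\gamma)$ at $-\infty$ and to $-\frac29$ at $+\infty$. The second tends to $-\frac12\gamma+O(1)$ and $-\frac23$. Also $2\phi'/\phi-2\beta P\le-\frac23$ everywhere. For large $\gamma$, choose $\chi=1$ on a large interval and then choose $\Lambda$ large. Both expressions are then bounded above by a negative constant. By dissipativity, $e^{t(\mL-\cB)}$ decays exponentially.

The operator $\cB$ involves only $q$ and $v$ on a compact set. For $t>0$, these components of $e^{t\mL}f$ are locally bounded in $C^1$ by a multiple of $\|f\|$, by parabolic smoothing and the definition of $\cV$. So $\cB e^{t\mL}$ is compact. By \cite[Theorem C.7]{EN}, a strong integral of compact operators is compact, and so
\[
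e^{t\mL}-e^{t(\mL-\cB)}=\int_0^te^{(t-t')(\mL-\cB)}\,\cB\,e^{t'\mL}\,dt'
\]
is compact. Thus $e^{t\mL}$ is quasi-compact. By \cite[Theorem V.3.7]{EN}, $\mL$ has finitely many spectral points with $\Re\lambda\ge0$, these are eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace.

\subsection{Point spectrum and proof of Proposition \ref{P:lin}}
It remains to show that $0$ is algebraically simple and is the only eigenvalue with $\Re\lambda\ge0$. The spectral projection is then $f\mapsto\langle f\rangle f_0$, because $\langle\cdot\rangle$ is conserved.

Let $\mL f=\lambda f$ with $\Re\lambda\ge0$ and $f\neq0$. By \eqref{vid} and the first row of $\mL$,
\[
\lambda v=v'-q',\qquad \lambda q=q''-(\beta P-1)q'-\beta P(v'-Pv).
\]
Write $v=W\xi$ and $q=W(\xi-\omega)$. These equations become
\begin{equation}\label{xiom}
\lambda\xi=\omega'+(\beta P-1)\omega,\qquad\lambda(\xi-\omega)=\xi''-(1+\lambda)\xi' .
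\end{equation}
Since $|v|\le C\phi$,
\begin{equation}\label{xigrowth}
\xi=O(e^{2z/3})\ \text{ as }z\to\infty,\qquad\xi=O(e^{-3\gamma z/4})\ \text{ as }z\to-\infty .
\end{equation}

If $\lambda=0$, then $W\omega=v-q$ is constant, hence zero. Also $\xi''=\xi'$, so $\xi$ is constant by \eqref{xigrowth}. Thus $f$ is a multiple of $f_0$. There is no Jordan block, since $\langle\mL f\rangle=0$ for all $f$ in the domain, whereas $\langle f_0\rangle=1$.

Now let $\lambda\ne0$. Then $\xi\not\equiv0$ by \eqref{xiom}. Write $\lambda=\kappa(\kappa+1)$ with $\Re\kappa\ge0$, and put $Q(\mu)=\mu^2-(1+\lambda)\mu-\lambda$. The second equation in \eqref{xiom} is $\lambda\omega=-Q(\partial_z)\xi$. Insert this in the first and multiply by $1+e^z$ to obtain
\begin{equation}\label{hyp}
\Delta_-(\partial_z)\xi+e^z\Delta_+(\partial_z)\xi=0,
\end{equation}
where
\begin{align*}
\Delta_+(\mu)&=(\mu-1)Q(\mu)+\lambda^2=(\mu+\kappa)(\mu-\kappa-1)(\mu-\lambda-1),\\
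\Delta_-(\mu)&=(\mu+\gamma)Q(\mu)+\lambda^2\\
&=\big(\lambda-\mu(\mu+\gamma)-\gamma-1\big)(\lambda-\mu+1)-(\gamma+1)(\mu-1).
\end{align*}
For $\mu=-\frac34\gamma+ik$, the first product in the last line has modulus at least
\[
\big(\tfrac3{16}\gamma^2+k^2-\gamma-1\big)\big(\tfrac34\gamma+1\big).
\]
For large $\gamma$ this exceeds $(\gamma+1)|\mu-1|$. So no root of $\Delta_-$ meets the line $\Re\mu=-\frac34\gamma$ while $\Re\lambda\ge0$. At $\lambda=0$ the roots are $1,0,-\gamma$. We can therefore label them so that
\[
\Re\mu_3<-\tfrac34\gamma<\Re\mu_1,\ \Re\mu_2 .
\]

Equation \eqref{hyp} is a generalised hypergeometric equation in $-e^{-z}$. Its exponents at $z=+\infty$ are $-\kappa$, $\kappa+1$ and $\lambda+1$, and \eqref{xigrowth} excludes the last two. Hence, up to a factor,
\[
\xi=e^{-\kappa z}\,{}_3F_2(a_1,a_2,a_3;b_1,b_2;-e^{-z}),
\]
with $a_i=\kappa+\mu_i$, $b_1=2\kappa+2$ and $b_2=\kappa+\lambda+2$.

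Suppose that neither $a_1$ nor $a_2$ belongs to $\{0,-1,-2,\dots\}$. The leftward shift of the Mellin-Barnes integral \cite[(16.5.1)]{DLMF} first meets a simple pole at $-a_3$, and gives
\[
\xi\sim\frac{\Gamma(b_1)\Gamma(b_2)\Gamma(a_1-a_3)\Gamma(a_2-a_3)}{\Gamma(a_1)\Gamma(a_2)\Gamma(b_1-a_3)\Gamma(b_2-a_3)}\,e^{\mu_3z}\qquad\text{as }z\to-\infty .
\]
If $a_3$ is a nonpositive integer, the same asymptotics come from the last term of the terminating series. The coefficient is not zero, because each $b_i-a_3$ has positive real part. This contradicts \eqref{xigrowth}.

Therefore $\Delta_-(-\nu)=0$ for some $\nu=\kappa+j$, where $j\ge0$ is an integer and $\Re\nu<\frac34\gamma$. With $J=j(j+2\kappa+1)$, this reads
\begin{equation}\label{root}
(\gamma-\nu)(J+\lambda\nu)+\lambda^2=0,\quad\text{or equivalently}\quad(\gamma+1)\lambda\nu+J(\gamma-\nu)=J\lambda .
\end{equation}
The second form rules out $j=0$. The first form rules out real $\kappa>0$, since its left side is then positive. By conjugation we may thus assume $\Im\kappa>0$ and $j\ge1$. Dividing the second form by $J\lambda$ gives
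\[
\frac{\gamma+1}{2j}\Big(1+\frac{j-1}{j+2\kappa+1}\Big)+\frac{\gamma-\nu}{\lambda}=1 .
\]
The first term has nonpositive imaginary part. The second has negative imaginary part, since $\arg(\gamma-\nu)\in(-\frac\pi2,0)$ and $\arg\lambda\in(0,\frac\pi2]$. This contradiction completes the proof. \qed

\section{Nonlinear stability}\label{S:nonlin}
\subsection{Set-up}
Under \eqref{small}, the parameters in \eqref{select} satisfy $|c-1|+|x_0|\le C_\gamma\delta$. After a translation and a rescaling we may assume that $c=1$ and $x_0=0$. Then \eqref{small} holds with $C_\gamma\delta$ and $e^{2x/5}$ in place of $\delta$ and $e^{x/2}$, and $w_0\ge au_0/2$ for $x\le-1$. By Lemma \ref{L:basic}(1),
\begin{equation}\label{zero}
\int v\,dz=0\qquad\text{for all }t .
\end{equation}

From now on $C$ denotes absolute constants, and $C_\gamma$ constants that depend only on $\gamma$. We take $\gamma$ large, which defines $\beta_*$. We then consider levels $\ell>0$ that are small depending on $\gamma$. Set
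\[
A=\gamma^{3/4},\qquad B=\gamma^{2/3},\qquad \Psi_\ell=A\sqrt{\ell U}\,s^{1/3},
\]
and define $z_\ell<0$ and $k_\ell$ by
\[
U(z_\ell)=\ell,\qquad k_\ell=\tfrac14\gamma e^{-z_\ell-1}.
\]
The bound that we propagate is
\begin{equation}\tag{$\mathrm H_\ell$}
|q|,\ |d|\le\Psi_\ell\quad\text{at all points of $\Omega^+$ with }z\ge z_\ell .
\end{equation}

Given $\ell$, we can choose $\delta$ so small that, at $t=0$,
\begin{equation}\label{data}
\begin{gathered}
|q|+|q_z|+|d|\le\ell\phi\ \text{ for }z\ge z_\ell,\qquad u\le2\ell\ \text{ for }z\le z_\ell,\\
N(z_\ell)\le3\ell/\gamma,\qquad h\ge k_\ell\ \text{ for }z\le z_\ell+1 .
\end{gathered}
\end{equation}
Only the last inequality needs comment. Far to the left, $h\ge\frac a2u_0^{-1/\gamma}\ge k_\ell$, because $u_0\le U+C_\gamma\delta$ is small there. On the remaining bounded interval, $h$ is close to $\gamma e^{-z}\ge4k_\ell$.

The estimates below are used in two settings, first for stability and then for convergence.
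\begin{itemize}
\item[(I)] The data satisfy \eqref{data}, and $(\mathrm H_\ell)$ holds on $[0,t_1]$. Conclusions are asserted for all $t\in[0,t_1]$.
\item[(II)] We have $T=\infty$, setting (I) holds for all $t_1$ at some level $\ell_0\ge\ell$, and $(\mathrm H_\ell)$ holds for all large $t$. Conclusions are asserted for all sufficiently large $t$.
\end{itemize}
In this section functions are written in the coordinates $(z,t)$ unless $x$ is mentioned.

\begin{lem}\label{L:point}
In either setting, $\Omega^+$ contains $\{z\ge z_\ell\}$, and there
\[
|v|\le\min\{C\Psi_\ell,\,U/4\},\qquad|p-P|\le C\Psi_\ell/U .
\]
On $[z_\ell,0]$ we also have $|v|\le C\Psi_\ell/\gamma$ and $\beta p-1\ge\frac9{10}P$. Finally, $|q_z|\le C\gamma\Psi_\ell$ for $z\ge z_\ell+1$, and $h\ge k_\ell$ at $z=z_\ell+1$.
\end{lem}
\begin{proof}
We have
\[
\frac{\cV\Psi_\ell(z)}{\Psi_\ell(z)}\le\int_z^\infty\Big(\frac{U(z)}{U(z')}\Big)^{1/2}\Big(\frac{s(z')}{s(z)}\Big)^{1/3}dz' .
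\]
This is at most $C$ for $z\ge0$. It is at most $C/\gamma$ for $z\le0$, because $P\ge\gamma/4$ on $(-\infty,1]$. Moreover $\Psi_\ell/U\le A$ on $[z_\ell,0]$, and $\Psi_\ell/U\le C_\gamma\sqrt\ell$ on $[0,\infty)$. So, for $z\ge z_\ell$, the inequality $|v|\le3\cV\Psi_\ell$ implies
\[
|v|\le U/4\qquad\text{and}\qquad|G|\le Cv^2/U\le\Psi_\ell/2 .
\]
That inequality holds strictly for large $z$, since $v=O(e^{-2z/5})$. If it holds on $[z,\infty)$ with $z\geq z_\ell$, then this half line lies in $\Omega^+$, and $v=\cV(q-d-G)$ gives $|v(z)|\le\frac52\cV\Psi_\ell(z)$. By continuity it holds down to $z_\ell$.

The bound on $p-P$ now follows from \eqref{peq}. On $[z_\ell,0]$ it gives $|p-P|\le CA$, and so $\beta p-1\ge\frac9{10}P$ for large $\gamma$.

In \eqref{qeq} the drift is at most $C\gamma$ and the forcing is at most $C\gamma\Psi_\ell$. Since $|\Psi_\ell'|\le\gamma\Psi_\ell$, the estimate \eqref{grad} with $r=1/\gamma$ gives the bound on $q_z$. At $z=z_\ell+1$ we have $\Psi_\ell/U\le Ae^{-\gamma/4}$. So $w=W+q_z\ge W/2$ there, and $h\ge\frac14W/U^\beta=k_\ell$.
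\end{proof}

\subsection{The wake}
We start with a minimum principle for $h$ that needs no information about the zero set of $u$.

\begin{lem}\label{L:min}
Let $(x_*,t_*)\in\Omega$ satisfy $u(x_*,t_*)\ge\theta>0$ and $z_1-\tau\le x_*-t_*\le z_1$. Let $t_0<t_*$. Suppose that the segment $x=t+z_1$, $t_0\le t\le t_*$, lies in $\Omega$, and that $h\ge k>0$ on it.
\begin{enumerate}
\item If $h\ge k$ on $\Omega\cap\{t=t_0,\ x\le t_0+z_1\}$, then $h(x_*,t_*)\ge k$.
\item If $t_*-t_0>\tau+1$, then in any case $h(x_*,t_*)\ge k\big(1-K/(t_*-t_0-\tau-1)\big)$. Here $K$ depends only on $\theta$, $\tau$, $\beta$, $\sup u_0$ and the Lipschitz constant of $u$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $r\le1$, depending on $\theta$ and the Lipschitz constant, such that $u\ge\theta/2$ for $|x-x_*|\le r$ and $t\le t_*$. Let $\psi$ be smooth, odd and nondecreasing, with $\psi=1$ on $[r,\infty)$. Define
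\[
\cR(x,t)=\int_{x_*}^x\psi(x'-x_*)\,u(x',t)^{-\beta}\,dx'\in[0,\infty].
\]
As $u$ is Lipschitz and $\beta>1$, the function $\cR$ is finite exactly when $u(\cdot,t)>0$ on the closed interval between $x_*$ and $x$. It is lower semicontinuous, and
\begin{equation}\label{Rlow}
\cR\ge(|x-x_*|-1)(\sup u_0)^{-\beta}.
\end{equation}
So its sublevel sets in $\mathcal D=\{t_0\le t\le t_*,\ x\le t+z_1\}$ are compact subsets of $\Omega$.

Where $\cR$ is finite, $\cR_t\ge0$ and $u^{-\beta}(u^\beta\cR_x)_x=u^{-\beta}\psi'$. The last expression is bounded by a constant $K_1$, and it vanishes unless $|x-x_*|<r$. In $\mathcal D$ this forces $t>t_\sharp:=t_*-\tau-1$. Therefore
\[
\Upsilon=\cR+K_1(t-t_\sharp)_+
\]
is a supersolution in $\mathcal D$ of the operator on the left of the first equation in \eqref{heq}. So is $h$.

Let $\vartheta>0$. We apply the minimum principle on the compact set $\mathcal D\cap\{\vartheta\cR\le k\}$. It gives $h+\vartheta\Upsilon\ge k$ there, provided that this holds at $t=t_0$. In that case
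\[
h(x_*,t_*)\ge k-\vartheta K_1(\tau+1).
\]
In case (1) every $\vartheta$ is allowed, and we let $\vartheta\to0$. In case (2), \eqref{Rlow} allows $\vartheta=k(\sup u_0)^\beta/(t_\sharp-t_0)$.
\end{proof}

\begin{lem}\label{L:N}
In either setting, $N(z_\ell,t)\le C\ell/\gamma$. In setting (I), also $u\le2\ell$ for $z\le z_\ell$.
\end{lem}
\begin{proof}
Consider setting (I). By \eqref{data} and Lemmas \ref{L:point} and \ref{L:min}(1), $h\ge k_\ell$ on $\Omega\cap\{z\le z_\ell+1\}$. Since $\ell^{-1/\gamma}=1+e^{-z_\ell}\le2e^{-z_\ell}$, we have $k_\ell/\gamma\ge(2\ell)^{-1/\gamma}/22$. For $0\le\tau\le t$, the point $x=t+z_\ell-\tau$ was at $z=z_\ell$ at time $t-\tau$, when $u\le2\ell$. Integrating the second equation in \eqref{heq} at this $x$ gives
\begin{equation}\label{wake}
u(z_\ell-\tau,t)\le2\ell\,(1+\tau/22)^{-\gamma}.
\end{equation}
This is trivially true if $u$ has reached zero. For $x\le z_\ell$ we use $u\le u_0$ and \eqref{data}. Integration proves both claims.

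Now consider setting (II), and fix $\tau$. Suppose that $u(z_\ell-\tau,t)\ge\theta>0$ along a sequence $t\to\infty$. Then $u\ge\theta$ at the same $x$ during $[t-\tau,t]$, and Lemma \ref{L:min}(2) gives $h\ge k_\ell-o(1)$ uniformly on these segments. So \eqref{wake} holds with $\limsup_{t\to\infty}$ on the left.

For $x\ge z_{\ell_0}$, the estimate \eqref{wake} at level $\ell_0$ provides an integrable majorant in $\tau$. For $x\le z_{\ell_0}$ we have $u\le\min\{u_0,(k_{\ell_0}t/\gamma)^{-\gamma}\}$, whose integral tends to zero. Fatou's lemma now gives $\limsup N(z_\ell,t)\le44\ell/(\gamma-1)$.
\end{proof}

The next lemma is the central step. The mass in the wake cannot grow quickly. It cannot stay large either, since it would then consume more nutrient than there is.

\begin{lem}\label{L:M}
In either setting, $M(z_\ell,t)\le B\ell$.
\end{lem}
\begin{proof}
Define $z_2$ by $U(z_2)=A^2\ell$. Let $\zeta$ decrease smoothly from $1$ to $0$ on $[z_2,z_2+1/\gamma]\subset(-\infty,0)$, with $|\zeta'|\le2\gamma$. Put
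\[
\chi=\gamma\,(\ell/U)^{9/10}\zeta,\qquad I(t)=\int_{z_\ell}^\infty\chi M\,dz .
\]
Then
\[
\int_{z_\ell}^\infty\chi\,dz\ge\frac1C,\qquad\int_{z_\ell}^\infty\chi U\,dz\le CA^{1/5}\ell .
\]
Since $M$ is nonnegative and nondecreasing in $z$, the first bound gives $M(z_\ell,t)\le CI(t)$.

We use $M_t=w_z-(\beta p-1)w$, together with $w\ge0$ and $\beta p-1\ge\frac9{10}P$, to get
\begin{align*}
I'&=-(\chi w)(z_\ell,t)-\int_{z_\ell}^\infty w\,\big(\chi'+(\beta p-1)\chi\big)\,dz\\
&\le C\gamma^2A^{-9/5}\,M(z_2+1/\gamma,t)\le C\gamma^2A^{1/5}\ell .
\end{align*}
The last step uses $M\le U+\Psi_\ell$.

Let $\tau=\gamma^{-3/2}$. In the moving frame $N_t=u-M$. For $z_\ell\le z\le0$, Lemmas \ref{L:point} and \ref{L:N} give $N(z,\cdot)\le CU(z)/\gamma$. As $N\ge0$,
\[
\int_{t-\tau}^tM(z,t')\,dt'\le N(z,t-\tau)+2\tau U(z)\le CU(z)/\gamma .
\]
So the mean of $I$ over $[t-\tau,t]$ is at most $CA^{1/5}\ell/(\gamma\tau)$. Combining this with the bound on $I'$,
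\[
I(t)\le CA^{1/5}\ell\Big(\frac1{\gamma\tau}+\gamma^2\tau\Big)\le C\gamma^{13/20}\ell .
\]
For $t\le\tau$ in setting (I), we use $I(0)\le CA^{1/5}\ell$ in place of the mean. Since $13/20<2/3$, the lemma follows for large $\gamma$.
\end{proof}

\subsection{The band}

\begin{lem}\label{L:core}
In either setting, $|q|+|d|\le C_\gamma\ell^{3/4}\phi$ for $z\ge z_\ell+2$.
\end{lem}
\begin{proof}
Let $\zeta$ be a translate of a fixed smooth step, with $\zeta=0$ for $z\le z_\ell+1$ and $\zeta=1$ for $z\ge z_\ell+2$. Put $f=\zeta\cdot(q,d)$. As $q$ and $d$ are $O(e^{-2z/5})$, the map $t\mapsto f(t)\in X$ is continuous. By \eqref{veq},
\begin{equation}\label{vcut}
\cV\big(\zeta(q-d)\big)=\zeta v+\cV(\zeta G+\zeta'v).
\end{equation}
From \eqref{qeq}, \eqref{deq} and \eqref{vcut} we get $f_t=\mL f+g$, where $g$ consists of three kinds of terms.

The first kind are the products of $\zeta$ with
\[
(p-P)q_z,\qquad W(p-P)-P(sv+d-q),\qquad(\rho-P)(q-v-d),
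\]
up to constant factors. By \eqref{peq} and Lemma \ref{L:point}, these terms and $\zeta G$ are bounded by
\[
C_\gamma\Psi_\ell^2/U\le C_\gamma\ell s^{2/3}\le C_\gamma\ell^{3/4}\phi .
\]
The second kind contain a derivative of $\zeta$. They and $\zeta'v$ are supported in $[z_\ell+1,z_\ell+2]$, where they are at most $C_\gamma\ell\le C_\gamma\ell^{3/4}\phi$. The third kind are bounded multiples of $\cV(\zeta G+\zeta'v)$, and they obey the same bound because $\cV\phi\le C_\gamma\phi$. Thus $g$ is continuous with values in $X$, and $\|g\|\le C_\gamma\ell^{3/4}$.

By \eqref{zero} and Lemmas \ref{L:point} and \ref{L:N},
\[
\Big|\int\zeta v\,dz\Big|=\Big|\int(1-\zeta)v\,dz\Big|\le C_\gamma\ell .
\]
So \eqref{vcut} gives $|\langle f\rangle|\le C_\gamma\ell^{3/4}$. Duhamel's formula applies, by uniqueness of bounded solutions for the parabolic and the transport equation. Proposition \ref{P:lin} then yields
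\[
\|f(t)\|\le C_\gamma\big(e^{-\eta_0(t-t_0)}\|f(t_0)\|+\ell^{3/4}\big).
\]
In setting (I) take $t_0=0$, where $\|f(0)\|\le\ell$. In setting (II) fix a large $t_0$ and wait until the first term is small.
\end{proof}

\begin{lem}\label{L:improve}
In either setting, $|q|+|d|\le CB\sqrt{\ell U}s^{1/3}$ for $z\ge z_\ell$. In setting (II), also $|q|+|d|\le CB\ell$ on $\Omega^+\cap\{z_\ell-1\le z\le z_\ell\}$.
\end{lem}
\begin{proof}
For $z\ge0$ and small $\ell$, Lemma \ref{L:core} gives $|q|+|d|\le\sqrt{\ell U}s^{1/3}$. At $z=z_\ell$, Lemma \ref{L:M} gives $-\ell\le q\le B\ell$. On $[z_\ell,0]$, since $P'<0$,
\[
\big(-\partial_z^2+(\beta p-1)\partial_z\big)\sqrt U\ge\frac P2\Big(\beta p-1-\frac P2\Big)\sqrt U\ge\frac{\gamma^2}{20}\sqrt U .
\]
The forcing in \eqref{qeq} is at most $C\gamma A\sqrt{\ell U}$, and $\gamma A$ is much smaller than $\gamma^2B$. So we may compare $\pm q$ with $B\sqrt{\ell U}$ in setting (I), and with $(B+Ae^{t_0-t})\sqrt{\ell U}$ in setting (II). In both settings $|q|\le2B\sqrt{\ell U}$ on $[z_\ell,0]$. By Lemma \ref{L:point} it follows that
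\[
|M-u|=|q-v|\le CB\sqrt{\ell u}\qquad\text{on }[z_\ell,0].
\]

Now integrate \eqref{dlab} at fixed $x$, starting from the time $t'$ at which $z=0$. In setting (I), start from $t'=0$ if that comes later. At the starting point $|d|\le C\sqrt{\ell u}$. Because $u$ decreases in time,
\[
|d|\le C\sqrt\ell\,u^\beta\Big(u(x,t')^{1/2-\beta}+B\int_{t'}^t\sqrt u\,(u^{-\beta})_t\,dt''\Big)\le CB\sqrt{\ell u}.
\]
This proves the first claim. This step needs no pointwise bound on $\rho$.

For the second claim, follow $x$ back to the time at which $z=z_\ell$. Along the way $0\le M\le M(z_\ell,\cdot)\le B\ell$ and $0<u\le2\ell$. This bounds $q$. By \eqref{dlab}, $d$ is a weighted average of its starting value and of the values of $M-u$, which bounds $d$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Fix a small $\ell_0$, and choose $\delta$ so that \eqref{data} holds at this level. Then $(\mathrm H_{\ell_0})$ holds with room to spare at $t=0$.

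Suppose that it holds on $[0,t_1)$ with $t_1<T$. Then $u\ge\frac34U$ for $z\ge z_{\ell_0}$ up to and including time $t_1$. So $(\mathrm H_{\ell_0})$ holds at $t_1$ by continuity. For large $\gamma$ we have $CB\le A/4$, so Lemma \ref{L:improve} improves the bound by a factor of four. Now $\Omega^+$ is open, and $q$ and $d$ decay like $e^{-2z/5}$, which is faster than $\Psi_{\ell_0}$. So the bound persists a little beyond $t_1$. The same argument applies at $t_1=0$. Hence $(\mathrm H_{\ell_0})$ holds on $[0,T)$.

In either setting, Lemmas \ref{L:point} and \ref{L:N} give
\begin{equation}\label{final}
\begin{aligned}
\|v\|_{L^1}&\le C\int_{z_\ell}^\infty\Psi_\ell\,dz+N(z_\ell,t)+\int_{-\infty}^{z_\ell}U\,dz\le C_\gamma\sqrt\ell,\\
\|w-W\|_{L^1}&\le C\gamma\int_{z_\ell+1}^\infty\Psi_\ell\,dz+M(z_\ell+1,t)+U(z_\ell+1)\le C_\gamma\sqrt\ell .
\end{aligned}
\end{equation}
In setting (I) they also give $\|v\|_{L^\infty}\le C_\gamma\sqrt\ell$. Taking $\ell_0$ small in terms of $\eta$ proves that $\mathcal E(t)\le\eta$. It also proves the positivity statement, since $z_{\ell_0}\to-\infty$ as $\ell_0\to0$.

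Finally let $T=\infty$. Setting (II) holds for $\ell=\ell_0$. Suppose it holds for some $\ell$. We have $z_{\ell/2}\ge z_\ell-1$ and $\Psi_{\ell/2}=\Psi_\ell/\sqrt2$, and $\Psi_{\ell/2}\ge A\ell/4$ on $[z_{\ell/2},z_\ell]$. So Lemma \ref{L:improve} shows that $(\mathrm H_{\ell/2})$ holds for all large $t$. By induction, setting (II) holds for every $\ell=2^{-n}\ell_0$.

The $L^1$ norms in \eqref{final} therefore tend to zero. So does $\|v\|_{L^\infty}$, since $v$ is uniformly Lipschitz. Eventual positivity and the uniform convergence of $w-W=q_z$ on half lines follow from Lemma \ref{L:point}. \qed

\section{Outlook}

We have shown that Keller-Segel bands with constant or sublinear consumption are nonlinearly stable for an interval of chemotactic parameters, even though their wakes are nonlinearly unstable. We have not computed $\beta_*$, and the proof does not reach the linear threshold $\beta_{\rm crit}$ of \cite{DHM1}. The restriction enters through the gap between the mass $\gamma^{2/3}\ell$ that the wake can hold and the mass of order $\gamma\ell$ that would spoil the nutrient gradient at level $\ell$. For moderate $\gamma$ this gap closes, and we cannot rule out that the disturbed wake invades the band below $\beta_{\rm crit}$. The dynamics in the absolutely unstable regime $\beta>\beta_{\rm crit}$ also remain open.

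We do not know whether weak solutions are unique, or whether $u$ reaches zero at a finite point in the solutions of Theorem \ref{T:blow}. If it does, one could also continue the solution by letting bacteria rest in the exhausted region, which is a natural alternative when $m>0$. Such continuations can shed mass, and Theorem \ref{T:main} covers them only up to the first time at which $u$ vanishes. Finally, \eqref{heq} and \eqref{dlab} rely on $\e=0$. A diffusing nutrient will need a substitute for both.

\end{document}
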